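\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{float}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newenvironment{proof}{{\noindent\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ared}{{\rm ared}}
\newcommand{\pred}{{\rm pred}}
\newcommand{\osc}{\operatorname{osc}}

\title{Convergence of COBYLA: Counterexamples and Safeguards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the global convergence of COBYLA, the derivative-free exact penalty method published by Powell in 1994. We show that the method is not globally convergent, even on convex programs satisfying Slater's condition. From a half-line of starting points, it converges to an infeasible point of a convex problem in one variable. From an open set of starting points and initial radii, it approaches a cycle of twelve nonoptimal points of a strongly convex quadratic program. It can also converge to a feasible non-KKT point of a smooth problem, and it can cycle without any constraints. We then introduce three safeguards: a floor for the penalty parameter, a sufficient decrease threshold, and a cap on penalty increases computed from unacceptable simplices. With them, and with Powell's subproblem and geometry rules retained, an $\epsilon$-approximate KKT point is found in $O(\epsilon^{-2})$ evaluations, provided that the iterates are bounded and the extended Mangasarian--Fromovitz condition holds. The resulting three-parameter family of methods is globally convergent if and only if all three safeguards are present.
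\end{abstract}

\section{Introduction}\label{sec1}

Let $f,c_1,\ldots,c_m:\R^n\to\R$ be functions whose values can be computed but whose derivatives are unavailable. We are interested in the nonlinear program
\begin{equation}\label{prob}
\min_{x\in\R^n}\big\{f(x)\ \ {\rm s.t.}\ \ c_i(x)\ge0,\ i=1,\ldots,m\big\}
\end{equation}
under the following standing assumption.
\begin{assumption}\label{ass0}
The functions $f,c_1,\ldots,c_m$ have locally Lipschitz gradients.
\end{assumption}

Powell's method COBYLA \cite{Powell1994} interpolates these functions linearly at the vertices of a simplex. It solves the linearized problem in a trust region and judges the step by the exact penalty function
\begin{equation}\label{merit}
\Phi_\mu(x):=f(x)+\mu v(x)\quad{\rm with}\quad v(x):=\max\{0,-c_1(x),\ldots,-c_m(x)\}.
\end{equation}
It is one of the most widely used solvers for \eqref{prob}; see \cite{Ragonneau2024,Larson2026}. We ask whether its iterates, when bounded, must have a KKT point among their cluster points. Two classes of problems are the natural first tests.

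\begin{example}\label{Example1}
Let $f$ be convex, let each $c_i$ be concave, and suppose that all $c_i$ are positive at some point. Then the KKT points are exactly the solutions, and every local minimizer of $v$ is feasible. A small instance is
\begin{equation}\label{tenth}
\min_{x\in\R}\big\{x^{10}\ \ {\rm s.t.}\ \ x-1\ge0\big\}.
\end{equation}
\end{example}
\begin{example}\label{Example2}
Let $m=0$ and let $f$ be smooth and coercive. The penalty parameter then plays no role. COBYLA is often used without constraints, for instance in variational quantum algorithms \cite{Arrasmith2021}.
\end{example}

We shall see that the answer is negative for both classes.

\subsection{Related research}\label{sec1.1}

The theory of model-based derivative-free methods is presented by Conn et al. \cite{Conn2009} and Roberts \cite{Roberts2025}. For unconstrained problems, Powell \cite{Powell2012} proved convergence of a family of methods that use $n+1$ interpolation points but whose rules differ from those of COBYLA. Garmanjani et al. \cite{Garmanjani2016} obtained $O(\epsilon^{-2})$ bounds for smooth and composite objectives. Most recently, Chaudhry et al. \cite{Chaudhry2026} derived complexity bounds for unconstrained methods that include Powell's way of maintaining the geometry. Their methods accept a step only if the model gradient is large relative to the radius, a test that COBYLA does not have. For black-box constraints, Larson et al. \cite{Larson2026} proved convergence of a feasible direction method whose models are fully linear at every iteration. None of these results applies to COBYLA itself, and Ragonneau and Zhang \cite[Section 1]{Ragonneau2024} leave a theory tailored to Powell's solvers as a topic for research. We know of no earlier convergence proof or counterexample for COBYLA.

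Counterexamples are known for other methods. McKinnon \cite{McKinnon1998} showed that the Nelder--Mead method can converge to a nonstationary point of a convex function from a specially chosen simplex. Yuan \cite{Yuan1998} showed that a trust-region method that accepts every decrease can have nonstationary cluster points. Scheinberg and Toint \cite{Scheinberg2010} showed that interpolation methods can fail when they ignore geometry, and Huang and Zhang \cite{Huang2026} studied non-convergence of probabilistic direct search. The infinite loops caused by bugs in Powell's codes, reported in \cite{Ragonneau2024}, are a separate matter. The failures below occur in exact arithmetic.

When derivatives are available, Cartis et al. \cite{Cartis2011} proved an $O(\epsilon^{-2})$ bound for an exact penalty method with bounded penalty parameters. He et al. \cite[Proposition 3.1 and Theorem 4.1]{He2026} obtained this order for a method that updates the penalty parameter between single linearized steps. They bound that parameter by an extended constraint qualification and use the update rule to deduce approximate feasibility. Section \ref{sec4.2} uses the same plan, but must also deal with inaccurate models and with decreases of the penalty parameter.

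\subsection{Motivation and safeguards}\label{sec1.2}

Three features of COBYLA lie outside the existing theory. First, $\mu$ starts at zero and grows only if a step is predicted to increase $f$, so progress towards feasibility may receive no credit. Second, any decrease of $\Phi_\mu$ moves the iterate, and the geometry is not repaired while the steps succeed. Third, $\mu$ may be increased on the evidence of an arbitrarily poor simplex.

We attach one parameter to each feature: a floor $\mu_{\min}$ for $\mu$, a decrease threshold $\theta$, and a cap $\mu_{\max}$ on increases of $\mu$ at unacceptable simplices. Powell's method is the case $(\mu_{\min},\theta,\mu_{\max})=(0,0,\infty)$. The first two devices are familiar. A positive floor is used in the reimplementation PRIMA \cite{Zhang2023}, and sufficient decrease is standard in direct search \cite{Kolda2003}. Table \ref{tab1} lists what happens for every choice of the parameters.

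\begin{table}[h]
\centering\small
\caption{Behavior of Algorithm \ref{Alg}. Parameters not mentioned in a row are arbitrary.}\label{tab1}
\begin{tabular}{l|l|l|l}
\hline
Parameters & Problem & Outcome & Result\\
\hline
$\mu_{\min}=0$ & convex, $n=1$ & infeasible limit & Prop. \ref{prop-floor}\\
$\theta=0$ & strongly convex QP, $n=3$ & nonoptimal limit cycle & Prop. \ref{prop-cycle}\\
$\theta=0$ & unconstrained, $n=2$ & nonstationary limit cycle & Prop. \ref{prop-unc}\\
$\mu_{\max}=\infty$ & $\mathcal C^\infty$ data, $n=2$ & feasible non-KKT limit & Prop. \ref{prop-cap}\\
all other values & any, under Assumption \ref{ass1} & $\epsilon$-KKT, $O(\epsilon^{-2})$ evaluations & Thm. \ref{thm-complexity}\\
\hline
\end{tabular}
\end{table}

\subsection{Main contributions}\label{sec1.3}

{\bf(i)} We prove that COBYLA is not globally convergent. All four counterexamples use Powell's constants and his construction of the initial simplex. In the two convex ones, failure occurs for an open set of starting points and initial radii, so a small random perturbation of the input does not remove it.

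{\bf(ii)} We prove an $O(\epsilon^{-2})$ evaluation bound for every $\mu_{\min}>0$, $\theta>0$ and $\mu_{\max}<\infty$. These values need not be related to any constant of the problem. Trial steps may still be computed from arbitrarily degenerate simplices. The main tool is a bound on the length of Powell's geometry correction that depends on $n$ alone.

{\bf(iii)} Each counterexample persists when the other two safeguards are imposed. This gives an exact description of the globally convergent members of the family (Theorem \ref{thm-main}).

\subsection{Notation}\label{sec1.4}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm, and $e_1,\ldots,e_n$ for the coordinate vectors. The norm $\|s^1\wedge\cdots\wedge s^r\|$ is the $r$-dimensional volume of the parallelotope spanned by $s^1,\ldots,s^r$. When the plane is identified with $\mathbb C$, the imaginary unit is $\ii$. One \emph{evaluation} computes $f,c_1,\ldots,c_m$ at one point.

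\section{Preliminaries}\label{sec2}

\subsection{CQs and stationary points}\label{sec2.1}

\begin{definition}\label{def-KKT}
For $x\in\R^n$ and $\lambda\in\R^m_+$, let
\[
\chi(x,\lambda):=v(x)+\Big\|\nabla f(x)-\sum_{i}\lambda_i\nabla c_i(x)\Big\|+\sum_i\lambda_i|c_i(x)|.
\]
We call $x$ an $\epsilon$-approximate KKT point if $\chi(x,\lambda)\le\epsilon$ for some $\lambda\in\R^m_+$, and a KKT point if this holds with $\epsilon=0$.
\end{definition}
\begin{definition}\label{def-CQ}
The extended Mangasarian--Fromovitz constraint qualification (EMFCQ) holds at $x$ if there is a unit vector $p$ with $\langle\nabla c_i(x),p\rangle>0$ whenever $c_i(x)\le0$.
\end{definition}

In Example \ref{Example1} the EMFCQ holds everywhere, with $p$ pointing to a strictly feasible point.

\begin{lemma}\label{lem-CQ}
Suppose that the EMFCQ holds on a compact set $\Omega$. Then there is $\nu\in(0,1]$ such that each $x\in\Omega$ admits a unit vector $p$ with $\langle\nabla c_i(x),p\rangle\ge2\nu$ for all $i\in I(x):=\{i\mid c_i(x)\le\nu\}$.
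\end{lemma}
\begin{proof}
By continuity, the vector given by the EMFCQ at a point works on a neighborhood of that point for all sufficiently small $\nu$. Finitely many such neighborhoods cover $\Omega$.
\end{proof}

\subsection{Simplices and linear models}\label{sec2.2}

A simplex consists of a \emph{center} $x$ and vertices $y^1,\ldots,y^n$ whose \emph{edges} $s^j:=y^j-x$ are linearly independent. Let $w^1,\ldots,w^n$ be the basis dual to the edges, and put $\eta_j:=\|s^j\|$ and $\sigma_j:=1/\|w^j\|$. Thus $\sigma_j$ is the distance from $y^j$ to the hyperplane through the other $n$ points. For a radius $\rho$, the simplex is \emph{acceptable} if
\[
\sigma_j\ge\rho/4\quad{\rm and}\quad\eta_j\le2.1\rho\quad{\rm for\ all}\ j.
\]
For a function $h$, let $h^{\min}$ and $h^{\max}$ be its extreme values on the $n+1$ points, and let $\osc h:=h^{\max}-h^{\min}$. The affine interpolants of $f$ and $c_i$ are denoted by $\widehat f$ and $\widehat c_i$, and we set $\widehat v:=\max\{0,-\widehat c_1,\ldots,-\widehat c_m\}$. The following estimates are standard.

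\begin{lemma}\label{lem-model}
Suppose that $\eta_j\le2.1\rho$ and $\|w^j\|\le\Lambda/\rho$ for all $j$, and that $\nabla h$ is $L$-Lipschitz within distance $3\rho$ of $x$. Let $\widehat h$ be the affine interpolant of $h$, and let $\kappa:=(3n\Lambda+1)L$. Then, for $\|d\|\le\rho$,
\[
\|\nabla\widehat h-\nabla h(x)\|\le\kappa\rho,\qquad|\widehat h(x+d)-h(x+d)|\le\kappa\rho^2,\qquad\rho\|\nabla\widehat h\|\le n\Lambda\osc h.
\]
\end{lemma}
\begin{proof}
We have $\nabla\widehat h=\sum_j(h(y^j)-h(x))w^j$, which gives the last bound. Subtracting $\nabla h(x)=\sum_j\langle\nabla h(x),s^j\rangle w^j$ gives $\|\nabla\widehat h-\nabla h(x)\|\le\sum_jL\eta_j^2\|w^j\|/2\le3n\Lambda L\rho$. This yields the first bound and, by Taylor's theorem, the second.
\end{proof}

\section{COBYLA with three safeguards}\label{sec3}

Let a simplex, a radius $\rho$ and a penalty parameter $\mu$ be given. A point $y$ is \emph{improving} if
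\begin{equation}\label{improving}
\Phi_\mu(y)<\Phi_\mu(x)-\theta\mu\rho^2.
\end{equation}
A \emph{trial step} $d$ minimizes $\widehat f(x+d)$ among the minimizers of $\widehat v(x+d)$ over $\|d\|\le\rho$. We put
\begin{gather*}
\Delta f:=\widehat f(x+d)-f(x),\qquad\Delta v:=v(x)-\widehat v(x+d)\ge0,\\
\pred:=\mu\Delta v-\Delta f,\qquad\ared:=\Phi_\mu(x)-\Phi_\mu(x+d).
\end{gather*}
We also put $\overline\mu:=\Delta f/\Delta v$ if $\Delta v>0$, and $\overline\mu:=0$ otherwise.

The \emph{exchange rule} decides whether $x+d$ enters the simplex. Write $d=\sum_j\tau_js^j$. Then $\overline\sigma_j:=|\tau_j|\sigma_j$ is the distance from $x+d$ to the hyperplane opposite $y^j$. Let $x^+:=x+d$ if $x+d$ is improving, and $x^+:=x$ otherwise. Define
\[
J:=\big\{j\mid\overline\sigma_j\ge\min\{\sigma_j,\rho/4\}\ \ {\rm and}\ \ \|y^j-x^+\|>1.1\rho\big\}.
\]
If $J\ne\emptyset$, then $x+d$ replaces the vertex $y^l$, $l\in J$, that is farthest from $x^+$. If $J=\emptyset$, let $l$ maximize $|\tau_l|$. In this case $x+d$ replaces $y^l$ if it is improving or $|\tau_l|>1$, and is discarded otherwise.

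Whenever the radius is reduced, the penalty parameter is reset by
\begin{equation}\label{reset}
\mu:=\max\Big\{\mu_{\min},\min\Big\{\mu,\frac{\osc f}{D}\Big\}\Big\},\qquad
D:=\min_{i:\ c_i^{\min}<c_i^{\max}/2}\big(\max\{c_i^{\max},0\}-c_i^{\min}\big),
\end{equation}
where an empty minimum is $\infty$. The complete method is as follows.

\begin{algorithm}[H]
\caption{\bf(COBYLA with parameters $\mu_{\min}\ge0$, $\theta\ge0$, $\mu_{\max}\in(0,\infty]$)}\label{Alg}
\begin{enumerate}\setcounter{enumi}{-1}\setlength{\itemsep}{0pt}
\item Given $x^0$ and $\rho_0>0$, set $x:=x^0$, $\rho:=\rho_0$, $\mu:=\mu_{\min}$ and ${\tt geo}:=0$. For $j=1,\ldots,n$, add the vertex $x+\rho e_j$, and make it the center $x$ if this decreases $f(x)$.
\item If some vertex is improving, make a vertex with the least value of $\Phi_\mu$ the center.
\item If ${\tt geo}=1$ and the simplex is not acceptable, take the following \emph{geometry step}. Let $l$ maximize $\eta_l$ if $\max_j\eta_j>2.1\rho$, and let $l$ minimize $\sigma_l$ otherwise. Replace $y^l$ by one of the points $x\pm\frac\rho2w^l/\|w^l\|$ with the least value of $\widehat f+\mu\widehat v$. Set ${\tt geo}:=0$ and go to Step 1.
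\item Compute a trial step $d$. If $\|d\|<\rho/2$, go to Step 6.
\item Let $\mu^+:=2\overline\mu$ if the simplex is acceptable, and $\mu^+:=\min\{2\overline\mu,\mu_{\max}\}$ otherwise. If $\mu<1.5\overline\mu$, set $\mu:=\max\{\mu,\mu^+\}$. If some vertex is now improving, go to Step 1.
\item Evaluate the functions at $x+d$, apply the exchange rule, and set ${\tt geo}:=0$. If $x+d$ is improving and $\ared\ge0.1\,\pred$, call the step \emph{successful} and go to Step 1.
\item If the simplex used in Step 3 was not acceptable, set ${\tt geo}:=1$. Otherwise, set $\rho:=\rho/2$ and ${\tt geo}:=0$, and apply \eqref{reset} on the current simplex. Go to Step 1.
\end{enumerate}
\end{algorithm}

\begin{remark}\label{remark-alg}
{\bf(a)} For $(\mu_{\min},\theta,\mu_{\max})=(0,0,\infty)$, Algorithm \ref{Alg} is the method of \cite{Powell1994} as realized in Powell's Fortran 77 code, with two omissions. First, the code stops when its work at a final radius $\rho_{\rm end}$ is complete, and $\rho_{\rm end}=2^{-K}\rho_0$ gives an initial segment of our infinite run. Second, when $\mu=0$ the code breaks ties in $f$ by comparing $v$. This changes no decision in the runs constructed below. Later implementations such as \cite{Zhang2023} alter several rules, and we make no claim about them.

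\noindent
{\bf(b)} Every exchange has $\tau_l\ne0$, so the simplex stays nondegenerate. The part of the run with radius $\rho_k:=2^{-k}\rho_0$ is called \emph{level} $k$. If this level ends, $\overline x^k$ denotes the center from which its last trial step was computed. The \emph{sequence of centers} lists $x$ after each execution of Step 1.

\noindent
{\bf(c)} The cap $\mu_{\max}$ does not apply at acceptable simplices. Hence it need not exceed the Lagrange multipliers.
\end{remark}

\section{Evaluation complexity analysis}\label{sec4}

Throughout this section $\mu_{\min}>0$, $\theta>0$ and $\mu_{\max}<\infty$, and the following assumption is in force.
\begin{assumption}\label{ass1}
All centers lie in a compact set $\Omega$ on which the EMFCQ holds.
\end{assumption}

Let $B$ be a compact convex set containing all points within distance $3\rho_0$ of $\Omega$. Let $L>0$ be a Lipschitz constant on $B$ for the gradients of $f,c_1,\ldots,c_m$, and let $G-1$ bound their norms on $B$.

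\subsection{The cost of one level}\label{sec4.1}

Successful steps can make the volume of the simplex arbitrarily small. A count of geometry steps based on this volume alone would therefore depend on the past of the run. We avoid this by following the volumes of all dimensions together.

\begin{lemma}\label{lem-geometry}
There is a number $N_n=O(n^2\log(2n))$, depending only on $n$, such that Steps 1--6 make at most $N_n$ evaluations during any period in which the center and the radius are fixed.
\end{lemma}
\begin{proof}
Scale so that $\rho=1$. The period ends after an improving trial point, after a return from Step 4 to Step 1, and after any trial step computed from an acceptable simplex. Hence trial steps and geometry steps alternate, except that the period may end with two trial steps. It suffices to count the geometry steps.

New edges have length at most $1$, so at most $n$ replacements remove an edge longer than $1.1$. These replacements split the period into at most $n+1$ blocks. Fix a block, and ignore a final improving trial point. Let $V_r$ be the largest volume spanned by $r$ edges, with $V_0:=1$. A prime marks the value after a replacement.

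For an exchange in the block we have $J=\emptyset$ and $|\tau_l|=\max_j|\tau_j|>1$. Thus $s^l=(d-\sum_{j\ne l}\tau_js^j)/\tau_l$ is a combination of the new edges with coefficients in $[-1,1]$. Consequently,
\begin{equation}\label{vol1}
V_r'\ge V_r/n\ \ {\rm for\ all}\ r,\qquad V_n'\ge V_n.
\end{equation}

For a geometry step in the block, all edges have length at most $2.1$, and $\sigma_l=\min_j\sigma_j<1/4$. Expanding $w^l$ in the basis of edges gives
\[
s^l=\frac{w^l}{\|w^l\|^2}-\sum_{j\ne l}\frac{\langle w^j,w^l\rangle}{\|w^l\|^2}\,s^j.
\]
The first term has norm $\sigma_l$, and the coefficients in the sum lie in $[-1,1]$. For $1\le r\le n-1$, let $U_r$ be the largest volume spanned by $r$ edges other than $s^l$, and let $\omega$ be the exterior product of $r-1$ such edges. Some $s^j$ with $j\ne l$ is not a factor of $\omega$, and so $\sigma_l\|\omega\|\le\sigma_j\|\omega\|\le\|\omega\wedge s^j\|\le U_r$. It follows that $\|\omega\wedge s^l\|\le nU_r$, and therefore $V_r\le nU_r$. The new edge has length $1/2$ and is orthogonal to the other edges. Hence
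\begin{equation}\label{vol2}
V_{r+1}'\ge V_r/(2n)\ \ {\rm for}\ 0\le r\le n-1,\qquad V_n'=V_n/(2\sigma_l)>2V_n.
\end{equation}

By \eqref{vol1} and \eqref{vol2}, $V_r\ge(2n^2)^{-r}$ after the $r$-th geometry step of the block, for $r\le n$. Each later geometry step at least doubles $V_n$ and leaves $V_n\le2.1^n$. The block thus contains at most $n+n\log_2(4.2n^2)$ geometry steps.
\end{proof}

\begin{proposition}\label{prop-level}
Let $\overline\Psi:=(\max_\Omega f-\min_\Omega f)/\mu_{\min}+\max_\Omega v$. Every level $k$ ends, and apart from Step 0 it uses at most $N_n\big(1+\overline\Psi/(\theta\rho_k^2)\big)$ evaluations.
\end{proposition}
\begin{proof}
We use the classical scaled merit function $\Psi:=(f(x)-\min_\Omega f)/\mu+v(x)\in[0,\overline\Psi]$; cf. \cite{Byrd2000}. Within a level $\mu$ does not decrease, so its updates do not increase $\Psi$. By \eqref{improving}, each change of center decreases $\Psi$ by more than $\theta\rho_k^2$. There are thus at most $\overline\Psi/(\theta\rho_k^2)$ changes of center. Lemma \ref{lem-geometry} and its proof bound the numbers of evaluations and of steps between two changes.
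\end{proof}

\subsection{Accuracy at the end of a level}\label{sec4.2}

Take $\nu$ from Lemma \ref{lem-CQ}, and set
\[
\Lambda:=140n,\qquad\kappa:=(3n\Lambda+1)L,\qquad\overline\rho:=\min\{\nu/\kappa,\ \nu/(9G)\}.
\]
Consider an acceptable simplex with $\rho\le\overline\rho$, and let $p$ and $I=I(x)$ be as in Lemma \ref{lem-CQ}. By Lemma \ref{lem-model}, all model gradients have norm at most $G$, and
\begin{equation}\label{model-CQ}
\langle\nabla\widehat c_i,p\rangle\ge\nu\ \ {\rm for}\ i\in I,\qquad\widehat c_i(x+s)>0\ \ {\rm for}\ i\notin I\ {\rm and}\ \|s\|\le\rho.
\end{equation}

\begin{lemma}\label{lem-mu}
The following assertions hold.
\begin{itemize}
\item[(i)] At an acceptable simplex with $\rho\le\overline\rho$, we have $\Delta v\ge\min\{v(x),\nu\rho\}$ and $\overline\mu\le G/\nu$.
\item[(ii)] Throughout each level with $\rho\le\overline\rho/2$, we have $\mu\le M:=\max\{\mu_{\min},\mu_{\max},5n\Lambda G/\nu\}$.
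\end{itemize}
\end{lemma}
\begin{proof}
{\bf(i)} By \eqref{model-CQ}, $\widehat v(x+tp)\le\max\{0,v(x)-\nu t\}$ for $0\le t\le\rho$. This proves the first inequality. If $v(x)\ge\nu\rho$, the second follows from $\Delta f\le G\rho$. Otherwise the step $(v(x)/\nu)p$ satisfies the linearized constraints, so that $\Delta v=v(x)$ and $\Delta f\le Gv(x)/\nu$.

\noindent
{\bf(ii)} By item (i), Step 4 never raises $\mu$ above $\max\{\mu_{\max},2G/\nu\}$ in such a level. Level $0$ starts with $\mu=\mu_{\min}$. It remains to examine the reset \eqref{reset} at the end of a level with radius $\rho\le\overline\rho$.

The simplex used there comes from an acceptable one by at most one exchange. In that exchange $|\tau_j|\le\|w^j\|\rho\le4$ for all $j$. If $l\in J$, then $|\tau_l|\ge1/8.4$ because $\sigma_l\le2.1\rho$. If $J=\emptyset$, then $\rho/2\le\|d\|\le2.1n\rho|\tau_l|$. In both cases $|\tau_l|\ge1/(8.4n)$. The new dual vectors $w^l/\tau_l$ and $w^j-(\tau_j/\tau_l)w^l$ therefore have norm at most $\Lambda/\rho$, and Lemma \ref{lem-model} applies to the new simplex.

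If $c_i^{\min}<c_i^{\max}/2$, then $c_i(x)\le c_i^{\max}<2\osc c_i\le8.4G\rho\le\nu$. Hence $\|\nabla c_i(x)\|\ge2\nu$, and Lemma \ref{lem-model} gives $\osc c_i\ge\nu\rho/(n\Lambda)$. It follows that $D\ge\nu\rho/(n\Lambda)$. Since $\osc f\le4.2G\rho$, the reset value is at most $M$.
\end{proof}

\begin{proposition}\label{prop-accuracy}
There is a constant $C$ with the following property. For every $k$, some $\lambda^k\in\R^m_+$ satisfies $\sum_i\lambda_i^k\le4G/\nu$ and $\chi(\overline x^k,\lambda^k)\le C\rho_k$.
\end{proposition}
\begin{proof}
Write $x=\overline x^k$ and $\rho=\rho_k$, and put $C_1:=\theta M+2(1+M)\kappa$ and $C_2:=3C_1/\mu_{\min}$. Since $\chi(\cdot,0)$ is bounded on $\Omega$, we may assume that $\rho\le\min\{\overline\rho/2,\nu/(2C_2)\}$. The last trial step $d$ of the level is computed from an acceptable simplex. We distinguish two cases.

\noindent
{\bf Case 1: $\|d\|<\rho/2$.} If $\widehat v(x+d)>0$, a small further move along $p$ would reduce $\widehat v$, by \eqref{model-CQ}. Hence $\widehat v(x+d)=0$ and $v(x)\le G\rho$. The trust region is inactive, so $\nabla\widehat f=\sum_i\lambda_i\nabla\widehat c_i$ for some $\lambda\ge0$ supported on the indices with $\widehat c_i(x+d)=0$. These indices lie in $I$ and satisfy $|c_i(x)|\le G\rho$. Taking the inner product with $p$ gives $\sum_i\lambda_i\le G/\nu$. Lemma \ref{lem-model} now yields $\chi(x,\lambda)=O(\rho)$.

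\noindent
{\bf Case 2: $d$ is evaluated and is unsuccessful.} Then $\ared\le\theta M\rho^2$ or $\ared<0.1\,\pred$. Lemma \ref{lem-model} gives $|\ared-\pred|\le(1+M)\kappa\rho^2$, and hence
\begin{equation}\label{pred-small}
-\Delta f\le\pred\le C_1\rho^2.
\end{equation}
Step 4 ensures $\mu\ge1.5\overline\mu$, so that $\pred\ge\mu\Delta v/3$ if $\Delta v>0$. Therefore $\Delta v\le C_2\rho^2\le\nu\rho/2$, and Lemma \ref{lem-mu}(i) forces $v(x)=\Delta v\le C_2\rho^2$.

By \eqref{model-CQ}, $d$ thus minimizes $\langle\nabla\widehat f,s\rangle$ over $\|s\|\le\rho$ subject to $\widehat c_i(x+s)\ge0$ for $i\in I$. Moreover, $\widehat c_i(x+\rho p)\ge\nu\rho/2$ for $i\in I$. Lagrangian duality provides $\lambda\ge0$, supported on $I$, such that
\[
\Delta f=\min_{\|s\|\le\rho}\Big\{\langle\nabla\widehat f,s\rangle-\sum_i\lambda_i\widehat c_i(x+s)\Big\}
=-\rho\Big\|\nabla\widehat f-\sum_i\lambda_i\nabla\widehat c_i\Big\|-\sum_i\lambda_ic_i(x).
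\]
Taking $s=\rho p$ and using $\Delta f\ge-G\rho$ gives $\sum_i\lambda_i\le4G/\nu$. Since $|c_i(x)|\le c_i(x)+2v(x)$, we obtain from \eqref{pred-small} that
\[
\rho\Big\|\nabla\widehat f-\sum_i\lambda_i\nabla\widehat c_i\Big\|+\sum_i\lambda_i|c_i(x)|\le(C_1+8GC_2/\nu)\rho^2.
\]
Lemma \ref{lem-model} again yields $\chi(x,\lambda)=O(\rho)$.
\end{proof}

\begin{theorem}\label{thm-complexity}
Let $\mu_{\min}>0$, $\theta>0$ and $\mu_{\max}<\infty$, and suppose that Assumption \ref{ass1} holds. For every $K$, the center $\overline x^K$ is a $C\rho_K$-approximate KKT point, and level $K$ ends within
\[
n+1+N_n\Big(K+1+\frac{4\overline\Psi}{3\theta\rho_K^2}\Big)
\]
evaluations. In particular, an $\epsilon$-approximate KKT point is found in $O(\epsilon^{-2})$ evaluations for $\epsilon\in(0,1)$, and every cluster point of $\{\overline x^k\}$ is a KKT point.
\end{theorem}
\begin{proof}
Sum the bounds of Proposition \ref{prop-level} and apply Proposition \ref{prop-accuracy}. For the complexity bound, take the first $K$ with $C\rho_K\le\epsilon$. The last assertion holds because $\{\lambda^k\}$ is bounded and $\chi$ is continuous.
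\end{proof}

\section{Global convergence analysis}\label{sec5}

We call Algorithm \ref{Alg} \emph{globally convergent} if, on every problem for which the EMFCQ holds everywhere, each bounded sequence of centers that it generates has a KKT point among its cluster points.

\begin{theorem}\label{thm-main}
Algorithm \ref{Alg} is globally convergent if and only if $\mu_{\min}>0$, $\theta>0$ and $\mu_{\max}<\infty$. In particular, Powell's COBYLA is not globally convergent.
\end{theorem}

Sufficiency follows from Theorem \ref{thm-complexity}. Necessity follows from Propositions \ref{prop-floor}--\ref{prop-cap} below. Each of them fixes one parameter and leaves the other two arbitrary, so each applies to Powell's method. All trial steps in these runs are uniquely determined.

\subsection{Convergence to an infeasible point}\label{sec5.1}

\begin{proposition}\label{prop-floor}
Let $\mu_{\min}=0$. On problem \eqref{tenth}, the centers converge to the infeasible point $0$ whenever $x^0<-3\rho_0$.
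\end{proposition}
\begin{proof}
We show by induction that at every trial step $\mu=0$, the center is $x=-s\rho$ with $s>2$, and the other vertex is $x-t\rho$ with $t\in\{1,2\}$. This is true after Step 0.

In such a state the simplex is acceptable and $d=\rho$. Since $\Delta f<0$, Step 4 leaves $\mu=0$. The point $x+\rho$ is improving, so it replaces the other vertex and becomes the next center. Moreover,
\[
\frac{\ared}{\pred}=\frac{s^{10}-(s-1)^{10}}{((s+t)^{10}-s^{10})/t},\qquad{\rm and\ so}\qquad
\Big(\frac{s-1}{s+2}\Big)^9\le\frac{\ared}{\pred}\le\frac1{(1+1/s)^{10}-1}.
\]
The upper bound is below $0.1$ for $s\le3$. A successful step therefore has $s>3$, and it changes $(s,t)$ to $(s-1,1)$. An unsuccessful step halves $\rho$, keeps $\mu=0$, and changes $(s,t)$ to $(2s-2,2)$. This completes the induction.

Each level ends, since every successful step reduces $s$ by one. The lower bound exceeds $0.1$ for $s\ge12$, so $-12\rho_k<\overline x^k<0$. As the centers are increasing, they converge to $0$.
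\end{proof}

\subsection{Cycling on a strongly convex quadratic program}\label{sec5.2}

If three interpolation points lie almost on one level curve, the model gradient in their plane is tiny, and its direction says little about $\nabla f$. In the next example, linear constraints guide each step back to the same level curve, and the resulting motion is stable.

\begin{proposition}\label{prop-cycle}
Let $\theta=0$. There are a strongly convex quadratic program in $\R^3$, with thirteen linear constraints and a strictly feasible point, and a nonempty open set of inputs $(x^0,\rho_0)$ with the following property. Every trial step is successful, the radius is never reduced, and the centers have twelve cluster points, none of which is a KKT point.
\end{proposition}
\begin{proof}
Algorithm \ref{Alg} uses coordinates only in Step 0. We may therefore work in $\mathbb C\times\R$, with points $(p,z)$, and choose the orthonormal frame $e_1,e_2,e_3$ later. Put
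\[
\omega:=e^{\ii\pi/6},\quad R:=\frac1{2\sin15^\circ},\quad r:=R\cos5^\circ,\quad s_*:=R\sin5^\circ,\quad q:=\frac{\cos20^\circ}{\cos10^\circ}\in(0.9,1).
\]
The constraints are $z\ge0$ and $\langle p,\omega^k\rangle\le r$ for $k=0,\ldots,11$. Their models are exact. The objective is
\begin{equation}\label{QP}
f(p,z):=|p+\sqrt2\,hzb|^2+(z+3)^2,
\end{equation}
where $h\in\R$ and the unit vector $b\in\mathbb C$ are chosen in Part 3. It is strongly convex. The only KKT point is the origin, with value $9$. We identify $p$ with $(p,0)$. The points of side $k$ of the feasible twelve-gon are $p_k(s):=\omega^k(r+\ii s)$ with $|s|\le r\tan15^\circ$, and $f(p_k(s))=9+r^2+s^2$.

\medskip\noindent
{\bf Part 1: An attracting orbit.} The point $p_k(s_*)$ lies in the relative interior of side $k$. The chord $p_{k+1}(s_*)-p_k(s_*)$ has length $1$ and argument $(30k+110)^\circ$. It makes an angle of $20^\circ$ with side $k$ and of $10^\circ$ with side $k+1$. By the implicit function theorem, the equation $|p_{k+1}(s')-p_k(s)|=\rho$ defines a smooth map $s'=T_\rho(s)$ near $(s,\rho)=(s_*,1)$. This map is independent of $k$, and $T_1(s_*)=s_*$ and $T_1'(s_*)=q$. For $\rho$ near $1$, it has an attracting fixed point $s(\rho)$ that depends continuously on $\rho$.

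Let $s_0>s(\rho)$, $s_{k+1}:=T_\rho(s_k)$, $x^k:=p_k(s_k)$ and $d^k:=x^{k+1}-x^k$. Below, $o(1)$ denotes a quantity that tends to zero as $(s_0,\rho)\to(s_*,1)$, uniformly in $k$. The sequence $s_k$ decreases strictly to $s(\rho)$, and its successive differences have ratio $q+o(1)$. Hence
\begin{equation}\label{decrements}
\Delta_k:=f(x^k)-f(x^{k+1})>0,\qquad\Delta_k=o(1),\qquad\Delta_{k+1}/\Delta_k=q+o(1).
\end{equation}
The real part of $\omega^{-k-1/2}d^k$ is $-(s_k+s_{k+1})\sin15^\circ$. Thus $d^k$ has argument $(30k+105)^\circ+\vartheta_k$, where $\rho\sin\vartheta_k=(s_k+s_{k+1})\sin15^\circ$. The differences $\vartheta_{k-1}-\vartheta_k$ are positive and have ratio $q+o(1)<1$. Consequently, the angle $\varphi_k$ from $d^{k-1}$ to $d^k$ satisfies
\begin{equation}\label{turning}
0<\varphi_k<\varphi_{k+1}<30^\circ,\qquad\varphi_k=30^\circ+o(1).
\end{equation}

Suppose that the center is $x^k$, and write $\nabla\widehat f=(g,g_z)$. We shall use the following criterion.
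\begin{itemize}
\item[$(*)$] Let $g_z>0$, and let $-g\ne0$ lie at an angle $\psi+o(1)$ clockwise from $d^k$, where $\psi\in[30^\circ,60^\circ]$. Then the unique trial step is $d^k$, and Step 4 does not change $\mu$.
\end{itemize}
Indeed, the outer normal $\omega^{k+1}$ lies at $80^\circ+o(1)$ clockwise from $d^k$. So $-\nabla\widehat f$ is a combination, with positive coefficients, of the independent vectors $(d^k,0)$, $(\omega^{k+1},0)$ and $(0,-1)$. These are the outer normals of the three constraints of the subproblem that are active at $x^{k+1}$. Thus $d^k$ is optimal, and it is the only solution because the multiplier of the ball is positive. Finally, $\Delta f<0$.

\medskip\noindent
{\bf Part 2: The algorithm stays on the orbit.} Let $W$ be a point with $\|W\|\le4$, with $z$-coordinate at least $1/2$, and with $f(W)\ge R^2+10$. Suppose that ${\tt geo}=0$ and that the simplex is $\{x^{k-2},x^{k-1},x^k,W\}$ with center $x^k$. Then $g$ is determined by
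\[
\langle-g,d^{k-1}\rangle=\Delta_{k-1}\quad{\rm and}\quad\langle-g,d^{k-2}\rangle=\Delta_{k-2}.
\]
Let $u$ be the unit vector at $50^\circ$ clockwise from $d^k$. Up to $o(1)$, its angles with $d^{k-1}$ and $d^{k-2}$ are $20^\circ$ and $10^\circ$. By \eqref{decrements} and the definition of $q$,
\[
-g=\frac{\Delta_{k-2}}{\cos10^\circ}\,(u+o(1)).
\]
Since $g=o(1)$ and $f(W)-f(x^k)\ge1+o(1)$, we also have $g_z>0$. By $(*)$ the trial point is $x^{k+1}$. The step is successful, because
\[
\ared/\pred=q^2\cos10^\circ/\cos50^\circ+o(1)>1.
\]
In the exchange rule, $W$ has coefficient $\tau=0$, so its index is not in $J$. The vertex $x^{k-2}$ has $|\tau|=\sin\varphi_k/\sin\varphi_{k-1}>1$ by \eqref{turning}. Its distance from $x^{k+1}$ is $1+\sqrt3+o(1)$, whereas that of $x^{k-1}$ is less than $2$. Hence $x^{k-2}$ is removed, and the same situation recurs with $k+1$ in place of $k$.

\medskip\noindent
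{\bf Part 3: Entering the orbit.} Take $\rho_0=1$, let $s_0>s_*$ be close to $s_*$, and start at $x^0=p_0(s_0)$. Put $a:=d^0$, $b:=\ii a$ and $h:=-\langle x^1,b\rangle$, and choose the frame
\[
e_1:=(a,0),\qquad e_2:=(b,1)/\sqrt2,\qquad e_3:=(-b,1)/\sqrt2.
\]
Step 0 moves the center to $x^1$ and adds $W_\pm:=x^1+(\pm b,1)/\sqrt2$. We have $\langle x^1,a\rangle=1/2+o(1)$ and $R^2=2+\sqrt3$. Therefore
\[
f(W_+)=f(W_-)=\langle x^1,a\rangle^2+\tfrac12+\big(3+\tfrac1{\sqrt2}\big)^2>14>R^2+10,
\]
and the center remains $x^1$. As long as both $W_\pm$ are vertices, $g$ is orthogonal to $b$.

At the first trial step, $-g=\Delta_0a$, and $g_z>0$ as in Part 2. Criterion $(*)$ applies with $\psi=30^\circ$. The trial point is $x^2$, and $\ared/\pred=q/\cos30^\circ+o(1)$. Up to $o(1)$, the squared distances from $x^2$ to $x^0$ and to $W_\pm$ are $2+\sqrt3$ and $2\mp1/\sqrt2$, and $x^0$ has $\overline\sigma=\cos30^\circ>1/4$. Hence $x^0$ is removed.

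At the second trial step, $-g=\Delta_1a/\cos\varphi_1$, and $(*)$ applies with $\psi=60^\circ$. The trial point is $x^3$, and $\ared/\pred=\sqrt3\,q+o(1)$. Up to $o(1)$, we have $x^3-x^1=\frac{1+\sqrt3}2(a+b)$. The squared distances from $x^3$ to $x^1$ and to $W_\pm$ are thus $2+\sqrt3$ and $3+\sqrt3\mp(1+\sqrt3)/\sqrt2$, so $W_-$ is the farthest vertex. The plane opposite $W_-$ passes through $x^1,x^2,W_+$. In the frame $(d^1,0),(\ii d^1,0),(0,1)$ based at $x^1$, it is spanned by $(1,0,0)$ and $(0,\sqrt3/2,1)$, and $x^3$ has last two coordinates $(1/2,0)$. Thus $W_-$ has $\overline\sigma=1/\sqrt7+o(1)>1/4$, and it is removed.

The simplex is now $\{x^1,x^2,x^3,W_+\}$, and Part 2 applies from then on.

\medskip\noindent
{\bf Part 4: Openness.} Fix $s_0$ so close to $s_*$ that Parts 1--3 hold, and that Parts 1 and 2 also hold for all nearby pairs $(s_0,\rho)$. This fixes the problem and the frame. Now perturb $(x^0,\rho_0)$ in $\R^3\times\R$.

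The outcomes of Step 0 and of the first three trial steps were decided by strict inequalities. In the three subproblems, the active normals were independent and the multipliers were positive. For small perturbations, the same decisions are therefore made and the same constraints are active. The first three trial points are then $p_2(\widetilde s_2)$, $p_3(\widetilde s_3)$ and $p_4(\widetilde s_4)$, where $\widetilde s_2>s(\rho_0)$ is close to $s_2$ and $\widetilde s_{k+1}=T_{\rho_0}(\widetilde s_k)$. These points and a point near $W_+$ form the simplex, so Part 2 applies. The cluster points are the twelve nonzero points $p_k(s(\rho_0))$.
\end{proof}

\subsection{Convergence to a feasible non-KKT point}\label{sec5.3}

A long straight run of successful steps leaves one vertex far behind. A smooth constraint can then have an almost constant model, and Step 4 makes $\mu$ very large. After this, a negligible constraint violation is enough to reduce the radius. We arrange for this to happen at every level.

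\begin{proposition}\label{prop-cap}
Let $\mu_{\max}=\infty$. There are $u_1,u_2,u_3\in\mathcal C^\infty(\R)$ and an input $(x^0,\rho_0)$ such that, on the problem
\begin{equation}\label{graphs}
\min_{x\in\R^2}\big\{-x_1\ \ {\rm s.t.}\ \ c_i(x):=u_i(x_1)-x_2\ge0,\ i=1,2,3\big\},
\end{equation}
the radius tends to zero and the centers converge to a feasible point that is not a KKT point.
\end{proposition}

The EMFCQ holds everywhere for \eqref{graphs}, with $p=-e_2$. One may add a distant upper bound on $x_1$, so that the problem has a solution. This does not change the run.

\medskip
\begin{proof}
We define the functions $u_i$ from left to right, in stages $k=k_0,k_0+1,\ldots$, where $k_0$ is large. Stage $k$ begins with radius $2^{-k}$. It is described in \emph{local coordinates}, in which the origin is the center at the start of the stage, and lengths and function values are measured in units of $2^{-k}$. This change of units leaves the algorithm unchanged, except that $\theta$ becomes $2^{-k}\theta$. The constants in $O(\cdot)$ do not depend on $k$ or $k_0$. Put $\gamma_k:=2^{-k^2}$ and $\mu_*:=\max\{\mu_{\min},2\}$. The induction hypothesis is as follows.
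\begin{itemize}
\item[$(H_k)$] In local coordinates, $\rho=1$, $\mu\le\mu_*$ and ${\tt geo}=0$. The other vertices are $(-1,0)$ and $W=(-N_0,h)$, with $0\le N_0\le5$ and $1\le h\le2$. No point with $x_1>0$ has been evaluated. Each $u_i$ is defined on $(-\infty,0]$ and is constant on $[-1,0]$, with value in $[\gamma_k,7]$. After renumbering the constraints,
\[
c_1(W)=\gamma_k,\qquad c_2(W)>0,\qquad c_3(W)\ge3-3h.
\]
\end{itemize}
To obtain $(H_{k_0})$, take $\rho_0=2^{-k_0}$. In local coordinates, start at $(-1,0)$, and let $u_1=1+\gamma_{k_0}$ and $u_2=u_3=2$ on $(-\infty,0]$. Step 0 produces the center $(0,0)$ and the vertex $W=(0,1)$.

Now assume $(H_k)$, and put
\begin{gather*}
\ell:=\lceil2^k/k^2\rceil,\qquad N:=N_0+\ell+2,\qquad\delta:=\frac{\gamma_k}{2N-1+h/4},\qquad\varepsilon:=\sqrt\delta,\\
(m_1,m_2,m_3):=\big(\delta,\ \tfrac{12}{13}+\tfrac12\gamma_{k+1},\ 3\big).
\end{gather*}
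Note that $\gamma_{k+1}\le\delta\le\gamma_k$. Fix a nondecreasing $\phi\in\mathcal C^\infty(\R)$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Define
\begin{equation}\label{slow}
u_i(t):=u_i(0)\big(m_i/u_i(0)\big)^{\phi(t/\ell)}\quad{\rm for}\ 0\le t\le\ell.
\end{equation}
Let $P:=(\ell+2,0)$, and from now on use $P$ as the origin. On $[-2,2]$, set $u_2:=m_2$, $u_3:=m_3$ and
\begin{equation}\label{fast}
u_1:=\delta\ {\rm on}\ [-2,-\tfrac14],\qquad u_1(0):=-\delta,\qquad u_1:=-\varepsilon\ {\rm on}\ [\tfrac14,\tfrac98],\qquad u_1:=\varepsilon\ {\rm on}\ [\tfrac{11}8,2].
\end{equation}
Fill the three gaps in \eqref{fast} with affinely rescaled copies of $\phi$. We now follow the algorithm, noting that $\widehat f=f$.

\medskip\noindent
{\bf Part 1: A straight run.} Since $|\log(m_i/u_i(0))|=O(k^2)$, the function $\log u_i$ in \eqref{slow} changes by $O(k^42^{-k})<\log2$ over an interval of length one. Hence, at each center $x$ before $P$,
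\[
\widehat c_i(x+e_1)=2c_i(x)-c_i(x-e_1)>0.
\]
The trial step is therefore $e_1$, and $\mu$ is unchanged. We have $\pred=1$ and $\ared\ge1-\mu_*\delta$, so the step is successful. The coefficient of $W$ is zero, and $x-e_1$ is removed. After $\ell+2$ steps, the center is $P=(0,0)$ and the other vertices are $(-1,0)$ and $W=(-N,h)$.

\medskip\noindent
{\bf Part 2: A large penalty parameter.} The values of $c_1$ at these three points are $-\delta$, $\delta$ and $\gamma_k$. By the choice of $\delta$,
\[
\widehat c_1(d)=\delta\,(-1-2d_1+d_2/4).
\]
The unique maximizer of $d_1$ over the unit disc subject to $\widehat c_1(d)\ge0$ is $V:=(-\frac5{13},\frac{12}{13})$. Indeed, both constraints are active at $V$, and $e_1=\frac{48}{91}(2,-\frac14)+\frac17V$. With $t:=12/(13h)\in(0,1)$, we have $\widehat c_i(V)=(1-t)m_i+tc_i(W)$ for $i=2,3$. This is positive for $i=2$ and at least $3/13$ for $i=3$. Thus $V$ is the trial point.

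Here $\Delta f=5/13$ and $\Delta v=\delta$. Since $\mu_{\max}=\infty$, Step 4 sets $\mu=10/(13\delta)$. The center does not change, because $\Phi_\mu(P)=10/13$ and $\Phi_\mu\ge1$ at the other vertices. As $v(V)=12/13-\delta$, the point $V$ is not improving. It replaces $W$, which has $\overline\sigma=12/13$ and is the only vertex farther than $1.1$ from $P$. The old simplex was not acceptable, so $\rho$ is kept. The new simplex has $\eta_j=1$ and $\sigma_j=12/13$, so no geometry step is taken.

\medskip\noindent
{\bf Part 3: Reduction of the radius.} For the rest of the stage, the simplices consist of $V$ and two points near the $x_1$-axis, and they are uniformly nondegenerate. The models of $c_2$ and $c_3$ are exact, and they are positive near that axis. If $u_1=O(\zeta)$ at the vertices and the center has $x_2=O(\zeta)$, with $\zeta$ small, then
\begin{equation}\label{tilt}
d=\rho e_1+O(\zeta)\quad{\rm and}\quad d_2\le0.
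\end{equation}
To see this, note that the affine function $\widehat c_1+x_2$ has coefficients of order $\zeta$. A step of length $\rho$ tilted downward by an angle of order $\zeta$ is therefore feasible, which gives the first relation. If $d_2>0$, then $(d_1,0)$ would satisfy all constraints of the subproblem strictly, and $d$ would not be optimal. Steps of the form \eqref{tilt} have $\Delta f<0$, so Step 4 does not change $\mu$.

For the next trial step, \eqref{tilt} holds with $\zeta=\delta$. By \eqref{fast}, the violation at the trial point is $\varepsilon+O(\delta)$. Hence $\ared\le O(1)-10/(13\sqrt\delta)<0$. We have $J=\emptyset$, and the coefficients of $d$ are $13d_2/12=O(\delta)$ and $-d_1-5d_2/12\in[-1,0)$. The trial point is thus discarded, and Step 6 sets $\rho=1/2$. Since $\osc f=1$ and $\osc c_i=12/13$ for each $i$, the reset gives $\mu\le\mu_*$. The center is still $P$.

\medskip\noindent
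{\bf Part 4: Return to the induction hypothesis.} Applying \eqref{tilt} with $\zeta=\varepsilon$ shows in turn that the next four trial points are $X_j=(j/2,0)+O(\varepsilon)$, $j=1,\ldots,4$, all with $x_2\le0$. Each step is successful, because $\ared$ and $\pred$ both equal $1/2+O(\varepsilon)$. The vertex $V$ has coefficient $O(\varepsilon)$ and the other vertex has $|\tau|\ge1/2-O(\varepsilon)$. Both branches of the exchange rule therefore keep $V$.

By \eqref{fast}, $u_1$ equals $-\varepsilon$ at $X_2$ and $\varepsilon$ at $X_3$. On the simplex $\{X_2,X_3,V\}$ it follows that $\widehat c_1(X_3+e_1/2)\ge3\varepsilon+O(\varepsilon^2)>0$. Hence $X_4=X_3+e_1/2$ exactly. We discard the definition of the $u_i$ to the right of $X_4$, where no evaluation has been made.

In the local coordinates of stage $k+1$, the vertex $V$ is $(-62/13,24/13)+O(\varepsilon)$. The functions $u_i$ are constant on $[-1,0]$, with values in $[2\varepsilon,7]\subset[\gamma_{k+1},7]$. Moreover,
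\[
c_2(V)=\gamma_{k+1},\qquad c_3(V)=54/13,\qquad c_1(V)>-24/13,
\]
while the new value of $3-3h$ is $-33/13+O(\varepsilon)$. So $(H_{k+1})$ holds with the constraints in the order $c_2,c_3,c_1$.

\medskip\noindent
{\bf Part 5: The limit.} We return to the original units. During stage $k$ the center travels a distance $O(k^{-2})$, so the centers converge to a point $x^*$. On the interval constructed in stage $k$, each $u_i$ differs from the second coordinate of the center by $O(2^{-k})$. For each fixed $j\ge1$, its $j$-th derivative is $O(2^{-k}k^{4j})$ on the part \eqref{slow} and $O(2^{jk-k^2/2})$ on the part \eqref{fast}. As $t\uparrow x_1^*$, we thus have $u_i(t)\to x_2^*$, and all derivatives of $u_i$ tend to zero. Setting $u_i:=x_2^*$ on $[x_1^*,\infty)$ gives $\mathcal C^\infty$ functions. The point $x^*$ is feasible. It is not a KKT point, because $\nabla f=-e_1$ and $\nabla c_i(x^*)=-e_2$ for all $i$.
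\end{proof}

\section{Conclusion}\label{sec6}

Powell's COBYLA can fail for three independent reasons, and two of them arise on convex programs for open sets of inputs. One safeguard for each reason is enough to restore convergence and to give an $O(\epsilon^{-2})$ evaluation bound, and none of the three can be dropped. All results concern exact arithmetic. In the cycling examples the decreases of $f$ decay geometrically, so rounding errors may eventually break the cycle.

We have not optimized the dependence of the complexity bound on $n$. We also do not know whether the unmodified method converges on every smooth strongly convex problem without constraints, since the example in Appendix \ref{appA} is nonconvex.

\begin{thebibliography}{99}\small

\bibitem{Arrasmith2021} A. Arrasmith, M. Cerezo, P. Czarnik, L. Cincio and P. J. Coles. Effect of barren plateaus on gradient-free optimization. \emph{Quantum}, 5:558, 2021.

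\bibitem{Byrd2000} R. H. Byrd, J. C. Gilbert and J. Nocedal. A trust region method based on interior point techniques for nonlinear programming. \emph{Math. Program.}, 89:149--185, 2000.

\bibitem{Cartis2011} C. Cartis, N. I. M. Gould and Ph. L. Toint. On the evaluation complexity of composite function minimization with applications to nonconvex nonlinear programming. \emph{SIAM J. Optim.}, 21:1721--1739, 2011.

\bibitem{Chaudhry2026} A. Chaudhry, K. Scheinberg and S. Sun. Powell-style model-based derivative-free optimization with complexity guarantees. arXiv:2609.09441, 2026.

\bibitem{Conn2009} A. R. Conn, K. Scheinberg and L. N. Vicente. \emph{Introduction to Derivative-Free Optimization}. SIAM, 2009.

\bibitem{Garmanjani2016} R. Garmanjani, D. J\'udice and L. N. Vicente. Trust-region methods without using derivatives: worst case complexity and the nonsmooth case. \emph{SIAM J. Optim.}, 26:1987--2011, 2016.

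\bibitem{He2026} H. He, R. Liu and S. Pan. Proximal-linearized NEP method for composite optimization with set-inclusion and manifold constraints. arXiv:2609.14564, 2026.

\bibitem{Huang2026} C. Huang and Z. Zhang. Non-convergence analysis of probabilistic direct search. arXiv:2606.01320, 2026.

\bibitem{Kolda2003} T. G. Kolda, R. M. Lewis and V. Torczon. Optimization by direct search: new perspectives on some classical and modern methods. \emph{SIAM Rev.}, 45:385--482, 2003.

\bibitem{Larson2026} J. Larson, M. Menickelly and L. Zebiane. A feasible direction method with active-set identification for derivative-free optimization. arXiv:2610.17101, 2026.

\bibitem{McKinnon1998} K. I. M. McKinnon. Convergence of the Nelder--Mead simplex method to a nonstationary point. \emph{SIAM J. Optim.}, 9:148--158, 1998.

\bibitem{Powell1994} M. J. D. Powell. A direct search optimization method that models the objective and constraint functions by linear interpolation. In S. Gomez and J.-P. Hennart, editors, \emph{Advances in Optimization and Numerical Analysis}, pages 51--67. Kluwer, 1994.

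\bibitem{Powell2012} M. J. D. Powell. On the convergence of trust region algorithms for unconstrained minimization without derivatives. \emph{Comput. Optim. Appl.}, 53:527--555, 2012.

\bibitem{Ragonneau2024} T. M. Ragonneau and Z. Zhang. PDFO: a cross-platform package for Powell's derivative-free optimization solvers. \emph{Math. Program. Comput.}, 16:535--559, 2024. arXiv:2302.13246.

\bibitem{Roberts2025} L. Roberts. Introduction to model-based derivative-free optimization. arXiv:2510.04473, 2025.

\bibitem{Scheinberg2010} K. Scheinberg and Ph. L. Toint. Self-correcting geometry in model-based algorithms for derivative-free unconstrained optimization. \emph{SIAM J. Optim.}, 20:3512--3532, 2010.

\bibitem{Yuan1998} Y. Yuan. An example of non-convergence of trust region algorithms. In \emph{Advances in Nonlinear Programming}, pages 205--215. Kluwer, 1998.

\bibitem{Zhang2023} Z. Zhang. PRIMA: Reference Implementation for Powell's methods with Modernization and Amelioration. Software, 2023.

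\end{thebibliography}

\appendix
\section{Cycling without constraints}\label{appA}

This appendix treats the class in Example \ref{Example2}. Here we claim failure for one input only, and not for an open set.

\begin{proposition}\label{prop-unc}
Let $\theta=0$ and $m=0$. There is a coercive $f\in\mathcal C^\infty(\R^2)$ such that, for $x^0=0$ and $\rho_0=1$, every trial step is successful and $\nabla f$ is nonzero at every cluster point of the centers.
\end{proposition}
\begin{proof}
Identify $\R^2$ with $\mathbb C$. Let $\omega_1:=\pi/2$, $\omega_2:=\pi/3$, $\omega_{k+2}:=\omega_k+\pi/6$ and $q:=3^{-1/4}$. For a small $t>0$, put $\alpha_0:=0$ and $\alpha_k:=\omega_k+t(q^k-q)$ for $k\ge1$. Define $x^{k+1}:=x^k+e^{\ii\alpha_k}$ for $k\ge0$, and
\begin{equation}\label{recursion}
\Delta_0:=1,\qquad\Delta_k:=\Delta_{k-1}\frac{\cos(\alpha_{k+1}-\alpha_k)}{\cos(\alpha_{k+1}-\alpha_{k-1})}\quad{\rm for}\ k\ge1.
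\end{equation}
Let $\Delta_k^0$ be the value of $\Delta_k$ at $t=0$. The ratio $\Delta_k^0/\Delta^0_{k-1}$ equals $\sqrt3$ for $k=1$, $q^2$ for even $k$, and $1$ for odd $k\ge3$. So for small $t$ the $\Delta_k$ are positive and summable. Put $f_k:=\sum_{j\ge k}\Delta_j$.

\medskip\noindent
{\bf Part 1: The run.} Suppose that $f(x^k)=f_k$ for all $k$. Step 0 produces $\{x^0,x^1,x^2\}$ with center $x^2$. On the simplex $\{x^{k-2},x^{k-1},x^k\}$, relation \eqref{recursion} gives
\[
-\nabla\widehat f=\frac{\Delta_{k-1}}{\cos(\alpha_k-\alpha_{k-1})}\,e^{\ii\alpha_k}.
\]
The trial point is thus $x^{k+1}$, and $\ared/\pred=\cos(\alpha_k-\alpha_{k-1})\Delta_k/\Delta_{k-1}=1/2+O(t)$. The vertex $x^{k-2}$ has $\overline\sigma=|\sin(\alpha_k-\alpha_{k-1})|>1/4$. Any three consecutive steps have nonnegative inner products, so $|x^{k+1}-x^{k-2}|>|x^{k+1}-x^{k-1}|>1.1$. Hence $x^{k-2}$ is removed, and the centers are $x^2,x^3,\ldots$.

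\medskip\noindent
{\bf Part 2: The function.} The vectors $e^{\ii\omega_k}$ have period $24$ and sum to zero over a period. For $k\ge1$ we therefore have
\[
x^k=z_k+e^{-\ii tq}X_k(tq^k)\quad{\rm with}\quad X_k(s):=-\sum_{j\ge0}e^{\ii\omega_{k+j}}\big(e^{\ii sq^j}-1\big).
\]
Here $z_k$ and the analytic functions $X_k$ have period $24$ in $k$, and $z_k$ depends continuously on $t$. Moreover,
\[
X_k'(0)=-\ii\,\frac{e^{\ii\omega_k}+qe^{\ii\omega_{k+1}}}{1-q^2e^{\ii\pi/6}}\ne0.
\]
At $t=0$, the points $z_k$ with odd and with even $k$ form two regular twelve-gons with common center $1-e^{-\ii\pi/6}\cot15^\circ$. Their circumradii are $\cot15^\circ\approx3.73$ and $\cos30^\circ/\sin15^\circ\approx3.35$, and $x^0$ is at distance less than $3$ from that center. Hence $x^0,z_1,\ldots,z_{24}$ are uniformly separated for small $t$.

By \eqref{recursion}, $\Delta_{k+1}/\Delta_k=r_k(tq^k)\,\Delta^0_{k+1}/\Delta^0_k$ for $k\ge1$. The function $r_k$ is analytic near $0$, depends only on the parity of $k$, and satisfies $r_k(0)=1$. Let $\Pi_k(s):=\prod_{j\ge0}r_{k+j}(sq^j)$. Then $\Delta_k\Pi_k(tq^k)/\Delta_k^0$ is independent of $k\ge1$. The numbers $b_k:=q^{-k}\Delta_k^0>0$ have period $2$ for $k\ge1$. It follows that, for some $A(t)>0$,
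\[
f_k=A(t)H_k(tq^k)\quad{\rm with}\quad H_k(s):=\sum_{j\ge0}\frac{b_{k+j}\,sq^j}{\Pi_{k+j}(sq^j)}.
\]
Each $H_k$ is analytic near $0$, has period $2$ in $k$, and satisfies $H_k'(0)>0$.

The function $\xi_k(s):=\langle X_k(s),X_k'(0)\rangle$ has an analytic inverse near $0$. For $k=1,\ldots,24$, define
\[
f(x):=A(t)\,H_k\Big(\xi_k^{-1}\big(\langle x-z_k,\,e^{-\ii tq}X_k'(0)\rangle\big)\Big)
\]
on a closed disc around $z_k$ whose radius is small and independent of $t$. For small $t$, these discs are disjoint, miss $x^0$, and contain the corresponding points $x^{k+24j}$ for all $j\ge0$. By construction, $f(x^k)=f_k$ for all $k\ge1$, and $\nabla f(z_k)\ne0$. A partition of unity extends $f$ to a coercive $\mathcal C^\infty$ function with $f(x^0)=f_0$. Part 1 now applies, and the cluster points of the centers are $z_1,\ldots,z_{24}$.
\end{proof}

\end{document}
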